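\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Int{\operatorname{Int}}
\def\Nm{\operatorname{Nm}}

\begin{document}
\title{Null ideals of matrix rings and Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F20; Secondary 11S05, 15B33}
\keywords{integer-valued polynomial, matrix ring, Newton polygon, null ideal, polynomial function}

\begin{abstract}
Let $V$ be a discrete valuation ring, $\pi$ a uniformizer, and $q$ the cardinality of its finite residue field. The polynomials that vanish on all $n\times n$ matrices over $V/\pi^kV$ were known for $n=1$, and for $k\le q$. We determine them for $k\le q^{n/2+1}$ if $n$ is even, and for $k\le 2q^{(n+1)/2}$ if $n$ is odd. For $n\ge2$, the least degree of a monic one is then $\sum_{j=1}^nq^j(k-\lfloor (k-1)/q^j\rfloor)$, and this formula fails at the next value of $k$. This gives the number of polynomial functions on $M_n(\Z/m\Z)$ whenever $n\ge 2\log_2\log_2m-2$. We also solve, for all $n$ and $V$, a problem of Peruginelli and Werner: to find the least degree of a polynomial that is integral over the ring of integer-valued polynomials on $M_n(V)$ without belonging to it.
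\end{abstract}

\maketitle

\section{Introduction}
Let $V$ be a discrete valuation ring with field of fractions $K$, uniformizer $\pi$, and finite residue field $\F$ of cardinality $q$. The \emph{null ideal} of $M_n(V/\pi^kV)$ is
$$
N_n(k)=\{f\in V[x]\mid f(M_n(V))\subseteq \pi^kM_n(V)\}.
$$
Let $D_n(k)$ be the least degree of a monic polynomial in $N_n(k)$. These degrees determine the number of polynomial functions on $M_n(V/\pi^kV)$, and the denominators of a regular basis of the ring
$$
\Int_K(M_n(V))=\{F\in K[x]\mid F(M_n(V))\subseteq M_n(V)\}.
$$

For $n=1$ their computation goes back to Kempner \cite{Ke}: over $\Z/p^k\Z$ the answer is the least $D$ such that $p^k$ divides $D!$. For $k=1$, Brawley, Carlitz and Levine found $D_n(1)=q+q^2+\cdots+q^n$ \cite{BCL}. Frisch characterized the elements of $N_n(k)$ by a divisibility condition \cite{Fr1}, and Evrard and Johnson computed the denominators of the integral closure of $\Int_{\mathbb Q}(M_2(\Z))$ \cite{EJ}. To our knowledge, the best general result on the null ideal itself is due to Peruginelli and Werner \cite[Thm.~4.10]{PW}. It covers the exponents $k\le q$, for which $N_n(k)=N_n(1)^k$; the remaining exponents are left open there.

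In this paper we determine $N_n(k)$ in a range of $k$ that grows exponentially with $n$. Put
\begin{equation}\label{kappa}
\kappa_n=\kappa_n(q)=\begin{cases}q^{n/2+1},&n\text{ even},\\ 2q^{(n+1)/2},&n\text{ odd},\end{cases}
\qquad
\Delta_n(k)=\sum_{j=1}^nq^j\left(k-\left\lfloor\frac{k-1}{q^j}\right\rfloor\right).
\end{equation}
For all $n\ge2$ and all $V$, of equal or mixed characteristic, we prove the following (Theorem \ref{main}):
\begin{enumerate}
\item $D_n(k)=\Delta_n(k)$ for $1\le k\le\kappa_n$, and in this range $N_n(k)$ is generated by explicit products of powers of $\pi$ and norms of linear and Eisenstein polynomials.
\item $D_n(k)>\Delta_n(k)$ for $k=\kappa_n+1$.
\item $D_n(k)\ge\Delta_n(k)$ for $1\le k\le q^{n+1}$.
\end{enumerate}
Thus, for each modulus $\pi^k$ the problem is solved for all $n\ge 2\log_qk-2$. We deduce the number of polynomial functions and the corresponding part of a regular basis (Corollaries \ref{count} and \ref{basis}). We do not determine $D_n(k)$ for $k>\kappa_n$; by (2), a different formula is needed there.

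The problem is local at the maximal ideals of $V[x]$. The lower bound comes from an identity of partial fractions. The polynomials that attain it have Newton polygons with sides of slopes $-1/n,\,-1/(n-1),\dots$, whose lengths decrease roughly geometrically. At $k=\kappa_n+1$ these sides are forced, and they leave too few roots for the rest of the polygon.

In a related direction, a polynomial is called \emph{properly integral} if it is integral over $\Int_K(M_n(V))$ but does not belong to this ring. Peruginelli and Werner constructed one for each $n\ge2$, and raised the problem of deciding whether it has the least possible degree \cite[Sect.~4]{PW}. Using \cite{EJ}, they showed that it does for $n=2$ and $V=\Z_{(p)}$. We show that it does for all $n$ and $V$ (Theorem \ref{optimal}).

\section{Null ideals of matrix rings}
In this section we recall the basic properties of $N_n(k)$, and we reduce its computation to a question on power series. A bar denotes reduction modulo $\pi$.

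\subsection{Monic null polynomials}
The criterion of \cite[Lem.~2.2]{Fr1} reads
\begin{equation}\label{frisch}
N_n(k)=\bigcap_g\,(g,\pi^k),
\end{equation}
where $g$ runs over the monic polynomials of degree $n$ in $V[x]$. One inclusion is the Cayley--Hamilton theorem, and the other follows by evaluation at companion matrices. Only $g$ modulo $\pi^k$ matters, so the intersection is finite and $V[x]/N_n(k)$ is a finite ring.

The next lemma is of a standard kind; compare \cite{We}, \cite{Ri}.

\begin{lem}\label{general}
For each $j\ge0$, let $\Phi_j\in N_n(j)$ be monic of degree $D_n(j)$, so that $\Phi_0=1$. Then:
\begin{enumerate}
\item[(i)] The image of $N_n(k)$ in $\F[x]$ is generated by $\overline{\Phi}_k$.
\item[(ii)] $N_n(k)=(\Phi_k,\pi\Phi_{k-1},\dots,\pi^k\Phi_0)$, and its index is $q^{D_n(1)+\cdots+D_n(k)}$.
\item[(iii)] Let $\mu_m=\max\{k\mid D_n(k)\le m\}$. The polynomials $x^{m-D_n(\mu_m)}\Phi_{\mu_m}/\pi^{\mu_m}$, for $m\ge0$, are a $V$-basis of $\Int_K(M_n(V))$.
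\end{enumerate}
\end{lem}

\begin{proof}
Let $D\le D_n(k)$ be the degree of a generator of the image. By Nakayama's lemma, $1,x,\dots,x^{D-1}$ generate $V[x]/N_n(k)$ over $V$. Hence $N_n(k)$ contains a monic polynomial of degree $D$, and (i) follows.

For $k\ge1$ we have $N_n(k)\cap\pi V[x]=\pi N_n(k-1)$. By (i), $N_n(k)=(\Phi_k)+\pi N_n(k-1)$, and the index of $N_n(k)$ is $q^{D_n(k)}$ times that of $N_n(k-1)$. This gives (ii).

The number $\mu_m$ is finite, by Lagrange interpolation at $m+1$ points of $V$. If $f/\pi^k\in\Int_K(M_n(V))$ has degree $m$, with $f\in V[x]$, $\overline f\ne0$ and $k\ge0$, then $k\le\mu_m$ by (i). Thus we can cancel its leading term with a $V$-multiple of the $m$-th polynomial in (iii), and conclude by induction on $m$.
\end{proof}

\subsection{Reduction to distinguished polynomials}
The ideal $N_n(k)/(\pi^k)$ depends only on $V/\pi^kV$. Therefore, in all proofs we may and do assume that $V$ is complete.

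Let $S=V[[x]]$. A monic polynomial of degree $n$ in $V[x]$ is \emph{distinguished} if its reduction is $x^n$.

\begin{defin}\label{local}
Let $I_n(k)=\bigcap_g(g,\pi^k)S$, where $g$ runs over the distinguished polynomials of degree $n$. We denote by $s_n(k)=s_n(k;V)$ the least order of a series $\overline f\in\F[[x]]$, for $f\in I_n(k)$.
\end{defin}

By Weierstrass preparation, $s_n(k)$ is the least degree of a distinguished polynomial in $I_n(k)$, and we may let $g$ run over all series whose reduction has order $n$. By Weierstrass division, $f\in V[x]$ belongs to $I_n(k)$ if and only if the remainder of $f/\pi^k$ modulo each distinguished polynomial of degree $n$ lies in $V[x]$.

Let $\mathcal P_n$ be the set of monic irreducible polynomials in $\F[x]$ of degree at most $n$. For $\varphi\in\mathcal P_n$ of degree $d=d_\varphi$, let $V_d$ be the unramified extension of $V$ of degree $d$, and choose $\xi\in V_d$ reducing to a root of $\varphi$. For $f\in V_d[y]$, put
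$$
\Nm_\varphi(f)=\prod_{\sigma\in\operatorname{Gal}(V_d/V)}f^\sigma(x-\sigma(\xi))\in V[x].
$$

\begin{proposition}\label{localglobal}
For all $n,k\ge1$,
$$
D_n(k)=\sum_{\varphi\in\mathcal P_n}d_\varphi\, s_{\lfloor n/d_\varphi\rfloor}(k;V_{d_\varphi}).
$$
If, for each $\varphi$, $f_\varphi$ is a distinguished polynomial of least degree in the ideal $I_{\lfloor n/d_\varphi\rfloor}(k)$ over $V_{d_\varphi}$, then $\prod_\varphi\Nm_\varphi(f_\varphi)$ is a monic element of $N_n(k)$ of degree $D_n(k)$.
\end{proposition}

\begin{proof}
By (\ref{frisch}), the maximal ideals containing $N_n(k)$ correspond to the elements $\varphi$ of $\mathcal P_n$. The substitution $x=\xi+y$ identifies the completion of $V[x]$ at such an ideal with $S_\varphi=V_d[[y]]$. By flatness, $N_n(k)S_\varphi=\bigcap_g(g,\pi^k)S_\varphi$.

Let $e=\lfloor n/d\rfloor$. A monic $g\in V[x]$ of degree $n$ is associated in $S_\varphi$ to a distinguished polynomial of degree at most $e$, which divides one of degree $e$. Conversely, let $g_0\in V_d[y]$ be distinguished of degree $e$. Then $x^{n-de}\Nm_\varphi(g_0)$ is monic of degree $n$, and it is associated to $g_0$ in $S_\varphi$, because $n-de<d$. Hence $N_n(k)S_\varphi$ is the ideal $I_e(k)$ over $V_d$.

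It follows that $\varphi$ has multiplicity $s_e(k;V_d)$ in the generator of the image of $N_n(k)$ in $\F[x]$, and Lemma \ref{general}(i) gives the formula. The product of norms has this degree, and it belongs to $N_n(k)$ because it belongs to every $N_n(k)S_\varphi$.
\end{proof}

\section{Local null ideals and Newton polygons}
The aim of this section is to compute $s_n(k)$ for $k\le\kappa_n$ (Theorem \ref{upper}), and to show that the resulting formula fails for $k=\kappa_n+1$ (Theorem \ref{sharp}).

Let $v$ be the valuation of an algebraic closure of $K$, with $v(\pi)=1$ and $v(0)=\infty$. For a rational number $\lambda\ge0$, consider the valuation
$$
v_\lambda\Bigl(\sum_i c_ix^i\Bigr)=\min_i\{v(c_i)+i\lambda\}
$$
on $K[x]$. We use the theory of the Newton polygon in the following form, roots being counted with multiplicity. The greatest index attaining the minimum is the number of roots of valuation $\ge\lambda$, and the least one is the number of roots of valuation $>\lambda$. In particular, the number of roots of valuation $\lambda$ is a multiple of the denominator of $\lambda$. For monic $f$ we have $v_\lambda(f)=\sum_{f(\alpha)=0}\min\{\lambda,v(\alpha)\}$.\medskip

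\noindent{\bf Notation. }{\it Let $w(a)=w_q(a)=\sum_{r\ge1}\lfloor a/q^r\rfloor$, so that $w(a)=\lfloor a/q\rfloor+w(\lfloor a/q\rfloor)$. Fix a set $T=\{t_0=0,t_1,\dots,t_{q-1}\}\subset V$ of representatives of $\F$. For an integer $i=\sum_r i_rq^r\ge0$, written in base $q$, put $h_i=\sum_r t_{i_r}x^r$.}\medskip

If $q^r$ is the highest power of $q$ dividing $i-j\ne0$, then $h_i-h_j$ is $x^r$ times a unit of $S$. The sequence $(h_i)$ imitates the classical $P$-ordering of a discrete valuation ring \cite{Bh}, with $x$ in the place of the uniformizer.

\subsection{A lower bound}
\begin{proposition}\label{lower}
For all $n,k\ge1$, we have $s_n(k)\ge nk-w(k-1)$.
\end{proposition}

\begin{proof}
Let the indices $i,j$ run over $0,\dots,k-1$. Put $g_i=x^n-\pi h_i$ and $G=\prod_ig_i$. The product $\prod_{j\ne i}(h_i-h_j)$ is a unit of $S$ times a power of $x$, with exponent $w(i)+w(k-1-i)\le w(k-1)$. Hence
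$$
c_i:=x^{w(k-1)}\prod_{j\ne i}(h_i-h_j)^{-1}\in S.
$$
Expand $\prod_i(Z-\pi h_i)^{-1}$ in partial fractions, put $Z=x^n$, and clear denominators. We get
$$
\pi^{k-1}x^{w(k-1)}=\sum_ic_i\prod_{j\ne i}g_j.
$$
Any $f\in I_n(k)$ belongs to all ideals $(g_i,\pi^k)$, so this identity gives $\pi^{k-1}x^{w(k-1)}f\in(G,\pi^k)$. Since $S/(G)$ is a free $V$-module, we conclude that $x^{w(k-1)}f\in(G,\pi)=(x^{nk},\pi)$.
\end{proof}

\subsection{Products of Eisenstein polynomials}
Fix $n\ge1$ and $1\le k\le\kappa_n$. Put $\rho=\lceil n/2\rceil$ and $a_l=\lfloor(k-1)/q^l\rfloor$. Note that $a_\rho<q$, and that $a_\rho\le1$ if $n$ is odd. For $0\le l<\rho$, let
$$
E_l=\prod_{0\le i<qa_{l+1},\ q\nmid i}\left(x^{n-l}-\pi h_i\right).
$$
We have $qa_{l+1}\le q^{n-l}$: this is clear for $n=1$, and it follows from $\kappa_n\le q^n$ for $n\ge2$. Thus $E_l$ is a product of $(q-1)a_{l+1}$ Eisenstein polynomials of degree $n-l$. The product $E_0$ with $a_1=1$ already appears in \cite[Constr.~2.1]{PW}.

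Define integers $k_l,\delta_l$, for $0\le l\le\rho$, by $k_0=k$, $\delta_0=nk-w(k-1)$, and
$$
k_{l+1}=k_l-(q-1)a_{l+1},\qquad \delta_{l+1}=\delta_l-\deg E_l.
$$

\begin{lem}\label{numbers}
For $0\le l\le\rho$, we have
$$
k_l\ge a_l+1,\qquad \delta_l\ge(n-l)k_l+l-w(a_l).
$$
Moreover, $2\delta_\rho\ge n(k_\rho+1)-1$.
\end{lem}

\begin{proof}
For $l=0$ both inequalities are equalities. Assume them for some $l<\rho$. From $a_l\ge qa_{l+1}$ we get $k_{l+1}\ge a_{l+1}+1$. Since $\deg E_l=(n-l)(k_l-k_{l+1})$,
\begin{equation}\label{step}
\delta_{l+1}\ge(n-l)k_{l+1}+l-a_{l+1}-w(a_{l+1}),
\end{equation}
and this is at least $(n-l-1)k_{l+1}+l+1-w(a_{l+1})$.

Now $w(a_\rho)=0$. If $n=2\rho$, we get $\delta_\rho\ge\rho(k_\rho+1)$. If $n=2\rho-1$, then (\ref{step}) for $l=\rho-1$ gives
$$
2\delta_\rho\ge(n+1)(k_\rho+1)-2-2a_\rho\ge n(k_\rho+1)-a_\rho,
$$
and $a_\rho\le1$.
\end{proof}

In particular $\delta_\rho>0$, and we may consider the distinguished polynomial
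\begin{equation}\label{fnk}
f_{n,k}=x^{\delta_\rho}E_0E_1\cdots E_{\rho-1},
\end{equation}
of degree $nk-w(k-1)$.

\begin{thm}\label{upper}
For $n\ge1$ and $1\le k\le\kappa_n$, the polynomial $f_{n,k}$ belongs to $I_n(k)$. Hence $s_n(k)=nk-w(k-1)$.
\end{thm}

\begin{proof}
Let $F=f_{n,k}/\pi^k$, and let $g$ be distinguished of degree $n$. We must show that $F$ is congruent modulo $g$, in $K[x]$, to an element of $V[x]$.

Put $\lambda=2/n$. The $k-k_\rho$ Eisenstein factors of $f_{n,k}$ have degree greater than $n/2$, so $v_\lambda$ takes the value $1$ on each of them. By Lemma \ref{numbers},
$$
v_\lambda(F)=\frac{2\delta_\rho}n-k_\rho\ge1-\frac1n.
$$
If $G$ is monic and all its roots have valuation $\ge\lambda$, then $v_\lambda(G)=\lambda\deg G$, so that taking remainders modulo $G$ does not decrease $v_\lambda$. Hence the remainder $\sum_jr_jx^j$ of $F$ modulo $G$ satisfies
\begin{equation}\label{remainder}
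v(r_j)\ge1-\frac{2j+1}n.
\end{equation}
If all roots of $g$ have valuation $\ge\lambda$, we take $G=g$. Then $j\le n-1$, so $v(r_j)>-1$ and $r_j\in V$, as required.

Otherwise, $g=g_1g_2$, with $g_1$ monic, irreducible and $v(g_1(0))/\deg g_1<2/n$. This forces $g_1$ to be an Eisenstein polynomial of degree $e>n/2$. The factor $g_2$ is distinguished of degree $l=n-e$; thus $l<e$ and $l<\rho$. It suffices to find $A,B\in V[x]$ with
\begin{equation}\label{two}
F\equiv g_2A\pmod{g_1},\qquad F\equiv g_1B\pmod{g_2},
\end{equation}
because $g_1,g_2$ are coprime in $K[x]$, and then $F\equiv g_2A+g_1B\pmod g$.

The second congruence is void if $l=0$. If $l>0$, the roots of $g_2$ have valuation at least $1/l>\lambda$. By (\ref{remainder}), with $j\le l-1$, the remainder of $F$ modulo $g_2$ lies in $\pi V[x]$. In the local ring $V[x]/(g_2)$, the element $x^l$ is divisible by $\pi$, so $x^e$ is divisible by $\pi x$. Therefore $g_1$ is $\pi$ times a unit in this ring, and $B$ exists.

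For the first congruence, let $\theta$ be a root of $g_1$. Then $V[\theta]$ is a discrete valuation ring with uniformizer $\theta$, residue field $\F$, and normalized valuation $\operatorname{ord}=ev$. Since $\operatorname{ord}g_2(\theta)=l$, we need to prove that $\operatorname{ord}F(\theta)\ge l$.

At $\theta$, each factor of $E_j$ has order $e$ if $j<l$, and order equal to its degree if $j>l$. The factors of $E_l$ take the values $\pi(u-h_i(\theta))$, where $u=\theta^e/\pi$ is a unit. For $r\ge1$, the indices $i$ with $h_i(\theta)\equiv u\pmod{\theta^r}$ form one residue class modulo $q^r$, and none of them is divisible by $q$. Hence
$$
\operatorname{ord}E_l(\theta)\ge\deg E_l+\sum_{r\ge1}\left\lfloor\frac{qa_{l+1}}{q^r}\right\rfloor=\deg E_l+w(a_l).
$$
Adding all contributions, and using Lemma \ref{numbers}, we obtain
$$
\operatorname{ord}f_{n,k}(\theta)\ge e(k-k_l)+\delta_l+w(a_l)\ge ek+l.
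$$
This proves (\ref{two}). The value of $s_n(k)$ follows from Proposition \ref{lower}.
\end{proof}

\subsection{The first exceptional exponent}
We need a converse to the estimate for $E_l(\theta)$. Its proof combines the successive refinement of a polynomial through the roots of residual polynomials, as in the Montes algorithm (see \cite[Sect.~4.2]{GMN}), with the greedy choice that defines a $P$-ordering \cite{Bh}.

\begin{lem}\label{greedy}
Let $e\ge1$, and let $f\in V[x]$ be monic with exactly $em$ roots of valuation $1/e$. Put $b=\lfloor m/(q-1)\rfloor$. Then some root $\theta$ of some Eisenstein polynomial of degree $e$ satisfies
$$
e\,v(f(\theta))\le e\,v_{1/e}(f)+b+w(b).
$$
\end{lem}

\begin{proof}
We shall choose digits $\tau_0,\tau_1,\ldots\in T$, with $\tau_0\ne0$. Put
$$
z_0=\pi/x^e,\qquad z_{r+1}=(z_r-\tau_r)/x,\qquad A_r=V[x,z_r]\subset V[x,1/x].
$$
Then $A_r\subseteq A_{r+1}$. The relation
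$$
x^{e+r}z_r=\pi-x^e(\tau_0+\cdots+\tau_{r-1}x^{r-1})
$$
is linear in $z_r$, with coprime coefficients in the factorial ring $V[x]$. Hence it generates all relations, and $A_r/xA_r$ is the polynomial ring $\F[z_r]$.

We construct $f_r\in A_r$ with nonzero image $\psi_r\in\F[z_r]$, and we denote by $\nu_r$ the multiplicity of $\overline\tau_r$ as a root of $\psi_r$. Write each nonzero coefficient of $f$ as a unit times a power of $\pi=x^ez_0$. This gives $f=x^{ev_{1/e}(f)}f_0$, where $\psi_0$ is a power of $z_0$ times a polynomial of degree $m$. Thus we can choose $\tau_0\ne0$ with $\nu_0\le b$.

Given $f_r$ and $\tau_r$, write
$$
f_r\equiv\sum_{i=0}^{\nu_r}\sum_jc_{ij}\,x^i(z_r-\tau_r)^j\pmod{x^{\nu_r+1}A_r},\qquad c_{ij}\in T.
$$
Let $\nu'_r$ be the least value of $i+j$ with $c_{ij}\ne0$. Since $c_{0,\nu_r}\ne0$, we have $\nu'_r\le\nu_r$. The element $f_{r+1}=f_r/x^{\nu'_r}$ lies in $A_{r+1}$, and
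$$
\psi_{r+1}=\sum_{i+j=\nu'_r}\overline c_{ij}\,z_{r+1}^j
$$
is nonzero of degree at most $\nu_r$. We choose $\tau_{r+1}$ with $\nu_{r+1}\le\lfloor\nu_r/q\rfloor$.

For some $r$ we get $\nu_r=0$. By Weierstrass preparation, $x^e(\tau_0+\cdots+\tau_rx^r)-\pi$ is associated in $S$ to an Eisenstein polynomial of degree $e$. Let $\theta$ be a root of the latter. Evaluation at $\theta$ sends $z_r$ to $\tau_r$, so $f_r(\theta)$ is a unit of $V[\theta]$. Therefore
$$
e\,v(f(\theta))-e\,v_{1/e}(f)=\sum_{j<r}\nu'_j\le\sum_{j\ge0}\lfloor b/q^j\rfloor=b+w(b).
$$
\end{proof}

\begin{thm}\label{sharp}
If $n\ge2$ and $k=\kappa_n+1$, then $s_n(k)>nk-w(k-1)$.
\end{thm}

\begin{proof}
Let $\rho=\lceil n/2\rceil$. For $0\le l\le\rho$, we now put
$$
a_l=(k-1)/q^l,\qquad \delta_l=(n-l)a_l+n-w(a_l).
$$
The $a_l$ are integers, with $a_\rho=q$ for $n$ even and $a_\rho=2$ for $n$ odd.

If the theorem is false, Proposition \ref{lower} shows that $I_n(k)$ contains a distinguished polynomial $f$ of degree $nk-w(k-1)=\delta_0>n$. Since $f\in(x^n,\pi^k)$, we may remove its terms of degree less than $n$, and assume that $x^n$ divides $f$. Put $F=f/\pi^k$.

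Let $\theta$ be a root of an Eisenstein polynomial $g_1$ of degree $e\le n$. The remainder of $F$ modulo $x^{n-e}g_1$ lies in $V[x]$ and is divisible by $x^{n-e}$. Hence
\begin{equation}\label{necessary}
e\,v(F(\theta))\ge n-e.
\end{equation}

We claim that, for $0\le l\le\rho$ and $e=n-l$:
\begin{enumerate}
\item[(a)] $f$ has at most $\delta_l$ roots of valuation greater than $1/(e+1)$;
\item[(b)] $v_\lambda(F)\le\delta_l\lambda-a_l-1$, for all $\lambda\ge1/(e+1)$.
\end{enumerate}
This is clear for $l=0$. Assume it for some $l<\rho$. By (b), $e\,v_{1/e}(F)\le l-w(a_l)$. With $m$ and $b$ as in Lemma \ref{greedy}, that lemma and (\ref{necessary}) give
$$
b+w(b)\ge w(a_l)=a_{l+1}+w(a_{l+1}).
$$
Thus $b\ge a_{l+1}$, and $f$ has at least $e(q-1)a_{l+1}=\delta_l-\delta_{l+1}$ roots of valuation $1/e$. This proves (a) for $l+1$. It follows that, for $\lambda\ge1/e$,
$$
v_\lambda(F)\le v_{1/e}(F)+\delta_{l+1}(\lambda-1/e)\le\delta_{l+1}\lambda-a_{l+1}-1,
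$$
and the claim is proven. From now on we take $l=\rho$ and $e=\lfloor n/2\rfloor\ge1$.\medskip

\emph{Suppose $n=2e$.} Then $\delta_\rho=e(q+2)-1$, and (b) gives $v_{1/e}(F)<1$. Write
$$
F=\sum_{0\le j<e}x^jG_j(x^e/\pi),\qquad G_j\in y^2K[y].
$$
Let $t\in V$ be a unit. The remainder of $F$ modulo $(x^e-\pi t)^2$ is
$$
\sum_{0\le j<e}x^j\left(G_j(t)+G'_j(t)\,(x^e/\pi-t)\right).
$$
It lies in $V[x]$, so $G'_j(t)\in\pi V$ for all $j$. If $\theta^e=\pi t$, the nonzero terms of $F(\theta)=\sum_j\theta^jG_j(t)$ have distinct valuations. Hence (\ref{necessary}) shows that $G_j(t)\in\pi V$ too.

Choose $j$ with $v_{1/e}(F)=j/e+v_0(G_j)$; then $v_0(G_j)\le0$. The reduction $\psi$ of $G_j/\pi^{v_0(G_j)}$ is nonzero, and every element of $\F$ is a multiple root of it. Thus $\deg\psi\ge2q$. The term of $F$ of degree $j+e\deg\psi$ attains $v_{1/e}(F)$, so $f$ has at least $2qe>\delta_\rho$ roots of valuation $\ge1/e$. This contradicts (a).\medskip

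\emph{Suppose $n=2e+1$.} Then $\delta_\rho\le4e+1$. Since $x^n$ divides $f$, at most $2e$ nonzero roots of $f$ have valuation greater than $1/(e+1)$. Every rational number in the open interval $(1/(e+1),1/e)$ has denominator at least $2e+1$, so no root has its valuation there. Hence, for all $\lambda$ in this interval, $v_\lambda(F)$ is attained by one and the same term $ux^i/\pi^c$ of $F$, and by no other. Here $u$ is a unit, and $i$ is the number of roots of valuation $\ge1/e$, so that $n\le i<2n$.

The interval contains $2/n$. Therefore, in the remainder of $F$ modulo $x^n-\pi^2$, the coefficient of $x^{i-n}$ has valuation $2-c$. Thus $c\le2$. On the other hand, (b) for $\lambda=1/(e+1)$ gives
$$
i-c(e+1)\le e-2.
$$
As $i\ge2e+1$, we get $c=2$ and $i\le3e$. Then fewer than $e$ nonzero roots have valuation $\ge1/e$, so none has valuation exactly $1/e$. For $\theta^e=\pi$ we obtain $e\,v(F(\theta))=i-2e\le e<n-e$, which contradicts (\ref{necessary}).
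\end{proof}

\section{Polynomial functions on matrices}
In this section we return to $V[x]$, and we assume $n\ge2$.

\subsection{The null ideal}
For $\varphi\in\mathcal P_n$ of degree $d$, we denote by $f_{\varphi,k}$ the polynomial $f_{\lfloor n/d\rfloor,k}$ of (\ref{fnk}), constructed over $V_d$, with $q^d$ in the place of $q$. If $V$ is not complete, the product $\Phi_k$ below is formed over its completion, and then replaced by a monic polynomial in $V[x]$ congruent to it modulo $\pi^k$.

\begin{thm}\label{main}
Let $\kappa_n$ and $\Delta_n(k)$ be as in (\ref{kappa}).
\begin{enumerate}
\item[(i)] For $1\le k\le\kappa_n$, we have $D_n(k)=\Delta_n(k)$. The polynomial
$$
\Phi_k=\prod_{\varphi\in\mathcal P_n}\Nm_\varphi(f_{\varphi,k})
$$
is monic of this degree, and $N_n(k)=(\Phi_k,\pi\Phi_{k-1},\dots,\pi^{k-1}\Phi_1,\pi^k)$.
\item[(ii)] For $k=\kappa_n+1$, we have $D_n(k)\ge\Delta_n(k)+q$.
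\item[(iii)] For $1\le k\le q^{n+1}$, we have $D_n(k)\ge\Delta_n(k)$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\kappa_n\le q^n$, in all three items $k\le q^{n+1}$. Hence, for $d\le n$,
$$
\lfloor n/d\rfloor k-w_{q^d}(k-1)=\sum_{1\le j\le n,\ d\mid j}\left(k-\left\lfloor\frac{k-1}{q^j}\right\rfloor\right).
$$
The degrees of the monic irreducible polynomials over $\F$ of degree dividing $j$ add up to $q^j$. Therefore
$$
\sum_{\varphi\in\mathcal P_n}d_\varphi\left(\lfloor n/d_\varphi\rfloor k-w_{q^{d_\varphi}}(k-1)\right)=\Delta_n(k).
$$
Now Propositions \ref{localglobal} and \ref{lower} give (iii). Applying Theorem \ref{sharp} to the $q$ polynomials $\varphi$ of degree one, we get (ii).

For (i), let $e=\lfloor n/d\rfloor$, and let us check that $\kappa_e(q^d)\ge\kappa_n(q)$. Put $r=\lfloor n/2\rfloor+1$ and $t=d(\lfloor e/2\rfloor+1)$. Then $\kappa_n(q)$ is $q^r$ or $2q^r$ according as $n$ is even or odd, and $\kappa_e(q^d)$ is $q^t$ or $2q^t$ according as $e$ is even or odd. From $2t\ge d(e+1)\ge n+1$ we get $t\ge r$. This suffices unless $n$ is odd and $e$ is even. In that case $2t=d(e+2)>n+1=2r$, so $q^t\ge2q^r$.

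Thus all $f_{\varphi,k}$ are defined, and Theorem \ref{upper} applies to them. Item (i) follows from Proposition \ref{localglobal} and Lemma \ref{general}.
\end{proof}

\begin{cor}\label{count}
For $k\le\kappa_n$, the polynomials with coefficients in $V/\pi^kV$ induce exactly $q^{\Delta_n(1)+\cdots+\Delta_n(k)}$ functions on $M_n(V/\pi^kV)$. In particular, if $m\ge2$ and $n\ge2\log_2\log_2m-2$, the number of functions induced by $\Z[x]$ on $M_n(\Z/m\Z)$ is
$$
\prod_{p^k\|m}\ \prod_{i=1}^k\ \prod_{j=1}^n\ p^{\,p^j\left(i-\lfloor(i-1)/p^j\rfloor\right)}.
$$
\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{general}(ii). If $p^k$ divides $m$, then $k\le\log_2m\le2^{n/2+1}\le\kappa_n(p)$, and we apply the Chinese remainder theorem.
\end{proof}

The sequence $\mu_m$ of Lemma \ref{general} is the $\pi$-sequence of $\Int_K(M_n(V))$ \cite[Def.~4.4]{PW}. Since $D_n(k)$ is non-decreasing in $k$, items (i) and (ii) of Theorem \ref{main} yield its initial terms.

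\begin{cor}\label{basis}
For $0\le m<\Delta_n(\kappa_n+1)+q$, the number $\mu_m$ is the greatest $k\le\kappa_n$ with $\Delta_n(k)\le m$, where we set $\Delta_n(0)=0$ and $\Phi_0=1$. For this $k$, the polynomial $x^{m-\Delta_n(k)}\Phi_k/\pi^k$ is the element of degree $m$ of a regular basis of $\Int_K(M_n(V))$.\qed
\end{cor}

\noindent{\bf Example. }Take $V=\Z_2$ and $T=\{0,1\}$. For $n=2$ we have $\kappa_2=4$, and the degrees $D_2(1),\dots,D_2(4)$ are $6,12,16,22$. Since $f_{2,3}=x^3(x^2-2)$, a monic polynomial of least degree vanishing on $M_2(\Z/8\Z)$ is
$$
x^3(x^2-2)\,(x-1)^3\left((x-1)^2-2\right)(x^2+x+1)^3.
$$

For $n=3$ we have $\kappa_3=8$, and the degrees $D_3(1),\dots,D_3(8)$ are
$$
14,\ 28,\ 40,\ 54,\ 62,\ 76,\ 88,\ 102.
$$
Hence $\Z[x]$ induces $2^{464}$ functions on $M_3(\Z/256\Z)$. A second side of finite slope appears for the first time at $k=5$:
$$
f_{3,5}=x^4(x^3-2)(x^3-2x-2)(x^2-2).
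$$

\subsection{Application to properly integral polynomials}
For all $V$ and all $n\ge2$, Peruginelli and Werner construct a properly integral polynomial with denominator $\pi^q$ and degree $q(q+q^2+\cdots+q^n)-q$ \cite[Constr.~2.1, Thm.~2.2]{PW}. Lemma \ref{greedy} shows that this degree cannot be lowered.

\begin{thm}\label{optimal}
The least degree of a polynomial in $K[x]$ that is properly integral over $\Int_K(M_n(V))$ is $q(q+q^2+\cdots+q^n)-q$.
\end{thm}

\begin{proof}
Put $D=q+\cdots+q^n=\deg\Phi_1$. By (\ref{frisch}), a properly integral polynomial remains so over the completion of $V$, and we may assume that $V$ is complete. Suppose that there is a properly integral $F$ of degree less than $qD-q$. Write $F=f/\pi^k$, with $f\in V[x]$, $\overline f\ne0$ and $k\ge1$, and choose $F$ with $k$ minimal. Put $k'=\min\{k,q\}$.

Let $\varphi\in\mathcal P_n$ have degree $d$, let $e=\lfloor n/d\rfloor$, and let $s$ be the multiplicity of $\varphi$ in $\overline f$. In $V_d[[y]]$, the polynomial $f(\xi+y)$ is associated to a distinguished polynomial $f_\varphi$ of degree $s$. Let $\theta$ be a root of an Eisenstein polynomial of degree $e$ over $V_d$. Then $\xi+\theta$ is a root of a monic polynomial of degree $n$ over $V$. By (\ref{frisch}), every element of $\Int_K(M_n(V))$ takes an integral value at $\xi+\theta$, and hence so does $F$. Thus $v(f_\varphi(\theta))\ge k$ for all such $\theta$.

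Lemma \ref{greedy}, applied to $f_\varphi$ over $V_d$, gives
$$
ek\le s+b+w_{q^d}(b),\qquad\text{where } b=\lfloor m/(q^d-1)\rfloor,\quad em\le s.
$$
Assume $s<ek'$. Then $b\ge1$, whereas $m<k'\le q$. This forces $d=1$, $k'=q$ and $b=1$, so that $s=eq-1$. In all other cases $s\ge ek'$.

If $k\ge q$, summing over $\varphi$ yields $\deg f\ge qD-q$, contrary to our assumption. Hence $k<q$, and $\overline f$ is divisible by $\prod_\varphi\varphi^{k\lfloor n/d_\varphi\rfloor}=\overline\Phi_1^{\,k}$. Write $f=\Phi_1^kA+\pi B$, with $A,B\in V[x]$ and $\deg B\le\deg f$. Since $\Phi_1/\pi$ belongs to $\Int_K(M_n(V))$, the polynomial
$$
B/\pi^{k-1}=F-(\Phi_1/\pi)^kA
$$
is properly integral too. This contradicts the minimality of $k$.
\end{proof}

\begin{thebibliography}{GMN}
\bibitem[Bh]{Bh} M. Bhargava, \emph{$P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings}, J. Reine Angew. Math. \textbf{490} (1997), 101--127.

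\bibitem[BCL]{BCL} J. V. Brawley, L. Carlitz, J. Levine, \emph{Scalar polynomial functions on the $n\times n$ matrices over a finite field}, Linear Algebra Appl. \textbf{10} (1975), 199--217.

\bibitem[EJ]{EJ} S. Evrard, K. Johnson, \emph{The ring of integer valued polynomials on $2\times2$ matrices and its integral closure}, J. Algebra \textbf{441} (2015), 660--677.

\bibitem[Fr]{Fr1} S. Frisch, \emph{Polynomial separation of points in algebras}, in: Arithmetical properties of commutative rings and monoids, Lect. Notes Pure Appl. Math. \textbf{241}, Chapman \& Hall/CRC, 2005.

\bibitem[GMN]{GMN} J. Gu\`ardia, J. Montes, E. Nart, \emph{Okutsu invariants and Newton polygons}, Acta Arith. \textbf{145} (2010), 83--108.

\bibitem[Ke]{Ke} A. J. Kempner, \emph{Polynomials and their residue systems}, Trans. Amer. Math. Soc. \textbf{22} (1921), 240--288.

\bibitem[PW]{PW} G. Peruginelli, N. J. Werner, \emph{Properly integral polynomials over the ring of integer-valued polynomials on a matrix ring}, J. Algebra \textbf{460} (2016), 320--339.

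\bibitem[Ri]{Ri} R. Rissner, \emph{Null ideals of matrices over residue class rings of principal ideal domains}, Linear Algebra Appl. \textbf{494} (2016), 44--69.

\bibitem[We]{We} N. J. Werner, \emph{Integer-valued polynomials over matrix rings}, Comm. Algebra \textbf{40} (2012), 4717--4726.
\end{thebibliography}

\end{document}
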